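# Ranking Oneself: Monotone Signals, Posterior Quantiles, and Apparent Overconfidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most people rank themselves above average, and a population of Bayesians can do the same. We determine exactly which self-rankings Bayesians can produce when their signals have the monotone likelihood ratio property. Benoît and Dubra (2011) characterized the case of unrestricted signals and derived linear inequalities for the monotone case. We show that self-ranking data can arise from a monotone signal if and only if two explicit linear programs are feasible. The result holds for any bins and any reported quantile, and it yields a characterization of all distributions of posterior quantiles under monotone signals. It also gives a sharp bound on the better-than-average effect: when people report their posterior median rank, the average report lies between 3/7 and 4/7. With unrestricted signals the bounds are 1/4 and 3/4. No finite system of linear inequalities in the response shares characterizes the monotone case, even for quartiles.

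**Keywords**: *Overconfidence, Self-Ranking, Monotone Likelihood Ratio, Posterior Quantiles, Revealed Beliefs*

**JEL Classification**: *C61, D81, D83, D91*

## I. Introduction

Surveys often ask people to place themselves in a distribution of ability. Drivers rate their skill against other drivers, and students predict their class rank. The answers tend to be high (Svenson, 1981), and they are commonly read as evidence of overconfidence.

That reading needs a benchmark. Benoît and Dubra (2011) show that almost all members of a Bayesian population can place themselves in the top half, if each reports the median of her posterior belief. They characterize the responses that some signal can generate. Yang and Zentefis (2024) and Kolotilin and Wolitzky (2024) extend the characterization to arbitrary distributions of posterior quantiles.

The extreme cases use unusual signals. For example, a person may learn that she is at either the 20th or the 70th percentile, and nowhere in between. Models of learning about ability normally exclude such signals by assuming the monotone likelihood ratio property, under which a higher signal is better news for every prior (Milgrom, 1981). Benoît and Dubra (2011) derive tighter linear inequalities under this assumption. To our knowledge, an exact characterization for monotone signals has remained open.

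We answer three questions. First, which survey responses can a monotone signal generate? They are exactly those that pass two linear programming tests, one against overconfidence and one against underconfidence (Proposition 1). Second, which distributions of posterior quantiles can a monotone signal generate? The same tests decide this when applied to successively finer discretizations (Proposition 2). Third, how large can the better-than-average effect be? The average posterior median rank is at most 4/7, and a signal with three values attains the bound (Proposition 3).

Both tests come from a self-selection argument. We build a menu of bets that trade off the probability of winning against the prize, such that each group of respondents prefers its own bet. The prizes then limit what each group can believe about every other bet. The converse is harder, because the two tests are passed with unrelated prizes while a single signal must fit all the responses. We find that signal by varying the skewness of its noise, and we split the population when no single skewness works.

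Our main contribution is to the literature on apparent overconfidence. Burks et al. (2013) and Benoît, Dubra and Moore (2015) obtain tests of Bayesian updating from richer data, namely true ranks or the strength of beliefs. We use only the distribution of self-rankings and extract every restriction that monotonicity places on it. Our tests imply the linear inequalities of Benoît and Dubra (2011) and are strictly stronger (Proposition 4). We also contribute to the literature on posterior quantiles, by giving the monotone counterpart of the characterization in Yang and Zentefis (2024) and Kolotilin and Wolitzky (2024).

The proofs borrow from three older lines of work. The tests have the form of Afriat's (1967) inequalities. The passage from adjacent to global incentive constraints is the standard single-crossing argument (Karlin and Rubin, 1956; Mussa and Rosen, 1978). Fitting a location family to given scores, and splitting into blocks when locations diverge, comes from the theory of paired comparisons (Zermelo, 1929; Joe, 1988; Aldous and Kolesnik, 2022).

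Section II sets out the model. Section III gives the characterization, Section IV bounds the average report, and Section V compares our tests with linear restrictions. Section VI discusses implications. Appendix A contains the proofs.

## II. Model

### II.A. Ranks and Signals

A person's rank $U$ is uniform on $[0,1]$. This covers any distribution of ability, with ties broken at random. She observes a real-valued signal $S$ and forms a posterior $P_S$ over her rank, with distribution function $F_S$. Bayes' rule requires
$$\mathbb E[F_S(u)]=u\qquad\text{for all }u\in[0,1].$$

For intervals $B$ and $B'$, write $B<B'$ if every point of $B$ lies below every point of $B'$. The *likelihood ratio order* $P\preceq P'$ means that
$$P(B)\,P'(B')\;\ge\;P(B')\,P'(B)\qquad\text{for all intervals }B<B'. \tag{1}$$
This form of the order does not require densities (see Dümbgen and Mösching, 2023). A signal is *monotone* if $P_s\preceq P_{s'}$ whenever $s<s'$. Any signal whose likelihood has the monotone likelihood ratio property is monotone.

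We use two consequences of (1) repeatedly:

- Taking $B=(-\infty,u]$ and $B'=(u,\infty)$ shows that $F_s(u)$ is nonincreasing in $s$.
- Both sides of (1) are bilinear, so the order survives when intervals of signals are pooled.

Fix $\tau\in(0,1)$. A $\tau$-quantile of $P_s$ is a point $m$ with $F_s(m-)\le\tau\le F_s(m)$. The median is the case $\tau=1/2$. Under a monotone signal each posterior has a unique $\tau$-quantile $m(s)$, which is nondecreasing in $s$ (Lemma A.1).

### II.B. Self-Ranking Data

A survey divides $[0,1]$ into finitely many intervals, called bins. As in Benoît and Dubra (2011), a person with signal $s$ reports the bin $(a,b]$ if
$$F_s(a)<\tau<F_s(b).$$
We discard empty bins and list the others in increasing order as $(a_j,b_j]$ for $j=1,\dots,n$. A share $x_j>0$ of the population reports bin $j$, and the shares sum to one. The data are *rationalizable* if some monotone signal generates exactly these shares.

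## III. Characterization

### III.A. Survey Data

The characterization uses two tests.

**Upper test.** There are $w_1,\dots,w_n>0$ such that
$$\sum_{l=1}^n x_l\min\{w_j,\ \tau w_l\}\;>\;a_jw_j\qquad\text{for every }j. \tag{2}$$

**Lower test.** There are $v_1,\dots,v_n>0$ such that
$$\sum_{l=1}^n x_l\min\{v_j,\ (1-\tau)v_l\}\;>\;(1-b_j)v_j\qquad\text{for every }j. \tag{3}$$

Each test is a linear program with $O(n^2)$ variables and constraints. By homogeneity, (2) is equivalent to feasibility of
$$w_j\ge1,\qquad y_{jl}\le w_j,\qquad y_{jl}\le\tau w_l,\qquad \sum_l x_ly_{jl}\ge a_jw_j+1\qquad\text{for all }j,l.$$

**Proposition 1 (Rationalizable Self-Rankings).** *Self-ranking data are rationalizable if and only if they pass both the upper test and the lower test. In that case a monotone signal with $n$ values rationalizes them.*

*Proof.* See Appendix A.2.

To interpret (2), let $m_j$ be the $\tau$-quantile of rank among those who report bin $j$. Offer a menu in which bet $j$ pays $w_j$ if $U\le m_j$. Monotonicity lets us choose the prizes so that every group prefers its own bet. Group $l$ expects $\tau w_l$ from its own bet, so it wins bet $j$ with probability at most $\min\{1,\tau w_l/w_j\}$. Across the whole population, however, bet $j$ wins with probability $m_j>a_j$. Together these facts give (2).

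The lower test is the same argument for a menu of tasks, where task $j$ pays $v_j$ to anyone whose rank exceeds $m_j$. Proposition 1 says that these two menus exhaust the implications of monotonicity.

### III.B. Distributions of Posterior Quantiles

Now let $G$ be any distribution on $[0,1]$. Let $q$ be its quantile function, with $q(0)=0$ and $q(1)=1$. The *$n$-th discretization* of $G$ is
$$x_j=\frac1n,\qquad a_j=q\Big(\frac{j-1}{n}\Big)-\frac1n,\qquad b_j=q\Big(\frac jn\Big)+\frac1n,\qquad j=1,\dots,n. \tag{4}$$
These intervals overlap, but the tests (2) and (3) are still well defined.

**Proposition 2 (Posterior Quantiles).** *Some monotone signal makes $G$ the distribution of the posterior $\tau$-quantile if and only if every discretization of $G$ passes both tests.*

*Proof.* See Appendix A.3.

Quantiles and the order (1) are both preserved by increasing changes of scale. The proposition therefore applies to any prior with a continuous, strictly increasing distribution function.

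## IV. The Size of the Better-than-Average Effect

From here on in the main text, $\tau=1/2$. If Bayesians report their posterior mean rank, the average report is exactly $1/2$. If they report medians and signals are unrestricted, the reports can be uniform on $[1/2,1]$ or on $[0,1/2]$, and these are the extremes (Yang and Zentefis, 2024; Kolotilin and Wolitzky, 2024). The average then ranges from $1/4$ to $3/4$. Monotonicity cuts the largest possible bias from $1/4$ to $1/14$.

**Proposition 3 (Average Self-Ranking).** *Under every monotone signal, the posterior median satisfies*
$$\frac37\;\le\;\mathbb E[m(S)]\;\le\;\frac47,$$
*and both bounds are attained. Moreover, all rationalizable survey data satisfy $\sum_jx_ja_j<4/7$ and $\sum_jx_jb_j>3/7$.*

*Proof.* See Appendix A.4.

Table 1 shows a signal that attains the upper bound. Low signals rule out high ranks, while high signals rule out nothing.

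**Table 1: A Monotone Signal with Average Posterior Median 4/7**

| Signal | $U\in[0,\frac47]$ | $U\in(\frac47,\frac67]$ | $U\in(\frac67,1]$ | Share | Posterior median |
|---|---|---|---|---|---|
| Low | 4/14 | 0 | 0 | 2/7 | 2/7 |
| Middle | 3/14 | 3/14 | 0 | 3/7 | 4/7 |
| High | 1/14 | 1/14 | 2/14 | 2/7 | 6/7 |

*Notes:* The three rank columns give joint probabilities of signal and rank. Rank is uniform within each cell.

The bound gives a quick check on survey data. With deciles numbered 1 to 10, the average reported decile must be below $47/7\approx6.71$.

## V. Comparison with Linear Restrictions

Suppose there are $k$ bins of equal width, and index the shares by bin. In our notation, the restrictions that Benoît and Dubra (2011) derive for monotone signals are
$$\sum_{l=j}^k\frac{2l-j-1}{l-1}\,x_l\;<\;\frac{2(k-j+1)}{k},\qquad j=2,\dots,k, \tag{5}$$
together with the mirror-image inequalities obtained by reversing the order of the bins.

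**Proposition 4 (Limits of Linear Restrictions).**

1. *If all bins are occupied, the upper test implies (5), and the lower test implies its mirror image.*
2. *The quartile data $(0.09,\,0.10,\,0.36,\,0.45)$ satisfy (5) and its mirror image, but are not rationalizable.*
3. *Quartile data with $x_2=0$ that are sufficiently close to $(0.20,\,0,\,0.36,\,0.44)$ are rationalizable if and only if*
$$(2x_3+2x_4-1)^2<x_3. \tag{6}$$

*Proof.* See Appendix A.5.

The boundary in (6) is curved, so no finite system of linear inequalities in the shares describes the rationalizable data. The linear inequalities treat one cutoff at a time. The upper test requires one set of prizes to work at all cutoffs together.

## VI. Conclusion

Two linear programs decide whether self-rankings are consistent with Bayesian learning from monotone signals. The same tests describe all feasible distributions of posterior quantiles, and they bound the average posterior median rank by 4/7.

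For empirical work, the size of the better-than-average effect is therefore informative. An average self-ranking above 4/7, or about the 57.1st percentile, cannot come from monotone signals, whether respondents report means or medians.

Our tests treat the shares as population quantities, and they assume a common prior and a common signal structure. Applying them to small samples requires an allowance for sampling error. It would also be useful to know what restrictions remain when different subpopulations learn from different monotone signals.

# Appendix A: Proofs

## Appendix A.1. Preliminaries

**Lemma A.1.** *Under a monotone signal, each posterior has a unique $\tau$-quantile $m(s)$, and $m$ is nondecreasing. In particular, $F_s(u)<\tau$ for $u<m(s)$ and $F_s(u)>\tau$ for $u>m(s)$.*

*Proof.* Suppose $P_s$ has two $\tau$-quantiles $m<m'$, and let $I=(m,m')\subset[0,1]$. Then $P_s(I)=0$, while $P_s$ puts mass $\tau$ below $I$ and mass $1-\tau$ above it. The prior gives $I$ positive mass, so $P_{s'}(I)>0$ for some $s'$.

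If $s'>s$, then (1) fails for $B=I$ and $B'=[m',1]$. If $s'<s$, it fails for $B=[0,m]$ and $B'=I$. Hence the quantile is unique. It is nondecreasing because $F_s(u)$ is nonincreasing in $s$. ∎

The induction below needs a slightly more general object than survey data. An *instance* consists of masses $x_1,\dots,x_n>0$ with total $X$, and two nondecreasing real sequences $(a_j)$ and $(b_j)$ with $a_j<b_j$.

A *solution* of an instance is a list of probability distributions $P_1,\dots,P_n$ on $[0,X]$, with $P_j\preceq P_l$ for $j<l$, whose distribution functions satisfy
$$\sum_lx_lF_l(u)=u\quad\text{for }u\in[0,X],\qquad\quad F_j(a_j)<\tau<F_j(b_j)\quad\text{for all }j. \tag{7}$$
The first condition forces every $F_l$ to be continuous.

**Lemma A.2.** *Survey data are rationalizable if and only if, viewed as an instance, they have a solution.*

*Proof.* Given a solution, let $S=j$ with probability $x_j$, and draw $U$ from $P_j$. This monotone signal rationalizes the data.

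Conversely, suppose a monotone signal rationalizes the data. If $s$ reports bin $j$ and $s'$ reports bin $l>j$, then
$$F_{s'}(b_j)\le F_{s'}(a_l)<\tau<F_s(b_j),$$
so $s<s'$. Let $P_j$ be the average posterior among those who report bin $j$. Averaging (1) gives $P_j\preceq P_l$ for $j<l$. Bayes' rule and the reporting rule give (7). ∎

## Appendix A.2. Proof of Proposition 1

By Lemma A.2, it suffices to prove the following.

**Proposition A.1.** *An instance with $X=1$ has a solution if and only if it passes both tests.*

### Appendix A.2.1. Necessity

Take a solution, and let $m_j$ be the smallest point with $F_j(m_j)=\tau$. Then $m_1\le\dots\le m_n$ and $a_j<m_j<b_j$. Write $p_{l,j}=F_l(m_j)$, so that $p_{j,j}=\tau$ and $p_{j,j+1}\ge\tau$.

For $i\le l$, apply (1) to $P_i$ and $P_l$ with $B=[0,m_j]$ and $B'=(m_j,m_{j+1}]$. Adding $p_{i,j}p_{l,j}$ to both sides gives
$$p_{i,j}\,p_{l,j+1}\;\ge\;p_{i,j+1}\,p_{l,j}\qquad(i\le l). \tag{8}$$

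Define prizes by $w_1=1$ and $w_{j+1}=\tau w_j/p_{j,j+1}$. Fix a group $l$ and compare adjacent bets.

- If $j<l$, then (8) for rows $j$ and $l$ gives $\tau p_{l,j+1}\ge p_{j,j+1}p_{l,j}$. Hence $p_{l,j+1}w_{j+1}\ge p_{l,j}w_j$.
- If $j\ge l$, then (8) for rows $l$ and $j$ gives $p_{l,j}p_{j,j+1}\ge\tau p_{l,j+1}$. Hence $p_{l,j+1}w_{j+1}\le p_{l,j}w_j$.

So $j\mapsto p_{l,j}w_j$ is largest at $j=l$, where it equals $\tau w_l$. Since also $p_{l,j}\le1$, we have $p_{l,j}w_j\le\min\{w_j,\tau w_l\}$. By (7),
$$a_jw_j<m_jw_j=\sum_lx_l\,p_{l,j}w_j\le\sum_lx_l\min\{w_j,\tau w_l\},$$
which is (2).

Now replace $u$ by $1-u$, reverse the order of the groups, and replace $\tau$ by $1-\tau$. This gives a solution of the reflected instance, whose upper test is (3). ∎

### Appendix A.2.2. A Family of Noise Distributions

Let $E$ and $E'$ be independent standard exponential variables. For $t\in[0,1]$, let $\Phi_t$ be the distribution function of $(1-t)E-tE'$, translated so that $\Phi_t(0)=\tau$. The endpoints of the family are
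$$\Phi_1(y)=\min\{1,\ \tau e^{y}\},\qquad\Phi_0(y)=\max\{0,\ 1-(1-\tau)e^{-y}\}.$$
Each $\Phi_t$ has a one-sided or two-sided exponential density $\phi_t$, which is log-concave. We need three facts.

**(F1)** Each $\Phi_t$ is continuous, and it is strictly increasing near $0$. For fixed $y$, the value $\Phi_t(y)$ is continuous in $t$. To see the last claim, note that the untranslated distributions vary weakly continuously in $t$. They have continuous distribution functions and unique $\tau$-quantiles. So the distribution functions vary continuously in the uniform norm, and the quantiles vary continuously.

**(F2)** Translates of $\Phi_t$ increase in the order (1). Indeed, log-concavity gives
$$\phi_t(y-z)\,\phi_t(y'-z')\ge\phi_t(y'-z)\,\phi_t(y-z')\qquad\text{for }y<y'\text{ and }z\le z',$$
and integrating over $y\in B$ and $y'\in B'$ gives (1).

**(F3)** For each $t$ there are constants $\kappa$ and $\kappa'$ such that
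$$\Phi_0(\kappa'y)\le\Phi_t(y)\le\Phi_1(\kappa y)\qquad\text{for all }y.$$
A log-concave density has a log-concave distribution function and a log-concave survival function (Bagnoli and Bergstrom, 2005). The tangent lines at $0$ to $\log\Phi_t$ and $\log(1-\Phi_t)$ therefore give $\Phi_t(y)\le\tau e^{\kappa y}$ and $1-\Phi_t(y)\le(1-\tau)e^{-\kappa'y}$.

For an instance with any total mass, and for locations $z\in\mathbb R^n$, define the *scores*
$$M^t_j(z)=\sum_lx_l\,\Phi_t(z_j-z_l).$$
Adding a constant to all locations leaves the scores unchanged. Also, $z_j\ge z_i$ implies $M_j^t(z)\ge M_i^t(z)$. Vector inequalities below hold coordinate by coordinate, and a vector is *sorted* if it is nondecreasing.

Call an instance *admissible* if there are $\alpha,\beta\in\mathbb R^n$ with
$$M^1(\alpha)>a\qquad\text{and}\qquad M^0(\beta)<b. \tag{9}$$
When $X=1$, the substitutions $w_j=e^{-\alpha_j}$ and $v_j=e^{\beta_j}$ turn (9) into (2) and (3). It remains to show that every admissible instance has a solution. We use three lemmas.

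**Lemma A.3.** *If $z$ is sorted and $a<M^t(z)<b$, then the instance has a solution.*

*Proof.* Let $Y_l$ have distribution function $\Phi_t(\cdot-z_l)$, and define
$$T(y)=\sum_lx_l\Phi_t(y-z_l).$$
Let $P_l$ be the distribution of $T(Y_l)$. Since $T$ is nondecreasing, preimages of ordered intervals are ordered intervals. So (F2) gives $P_j\preceq P_l$ for $j<l$.

The mixture of the $Y_l$ with weights $x_l/X$ has the continuous distribution function $T/X$. Its image under $T$ is therefore uniform on $[0,X]$, which is the first condition in (7).

Finally, $T(z_j)=M_j^t(z)$ lies in $(a_j,b_j)$. For small $\varepsilon>0$ we thus have $a_j<T(z_j-\varepsilon)$ and $T(z_j+\varepsilon)<b_j$. By (F1),
$$F_j(a_j)\le\Phi_t(-\varepsilon)<\tau<\Phi_t(\varepsilon)\le F_j(b_j).\qquad∎$$

**Lemma A.4.** *If $M^t(\alpha)>a$ for some $\alpha$, then this holds for a sorted $\alpha$. The same is true of $M^t(\beta)<b$.*

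*Proof.* Put $\alpha'_j=\min_{i\ge j}\alpha_i$. Then $\alpha'$ is sorted and $\alpha'\le\alpha$. Given $j$, choose $i\ge j$ with $\alpha'_j=\alpha_i$. Then
$$M_j^t(\alpha')=\sum_lx_l\Phi_t(\alpha_i-\alpha'_l)\ge M_i^t(\alpha)>a_i\ge a_j.$$
For the second claim, put $\beta'_j=\max_{i\le j}\beta_i$ and choose $i\le j$ attaining the maximum. Then $M^t_j(\beta')\le M^t_i(\beta)<b_i\le b_j$. ∎

**Lemma A.5.** *Let $\underline z\le\overline z$ be sorted vectors, and let $c$ be strictly increasing. For each $t$ there is a sorted $z$ with $\underline z\le z\le\overline z$ such that, for every $j$,*
$$z_j<\overline z_j\ \Rightarrow\ M_j^t(z)\ge c_j,\qquad\quad z_j>\underline z_j\ \Rightarrow\ M_j^t(z)\le c_j. \tag{10}$$

*Proof.* Map $z$ to the coordinatewise projection of $z+c-M^t(z)$ onto the box $[\underline z,\overline z]$. By Brouwer's theorem this map has a fixed point $z$, and any fixed point satisfies (10).

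Suppose $z_j>z_{j+1}$ for some $j$. Then $z_j>\underline z_{j+1}\ge\underline z_j$ and $z_{j+1}<\overline z_j\le\overline z_{j+1}$. By (10),
$$M_j^t(z)\le c_j<c_{j+1}\le M^t_{j+1}(z).$$
But $z_j>z_{j+1}$ implies $M_j^t(z)\ge M_{j+1}^t(z)$, a contradiction. ∎

### Appendix A.2.3. Sufficiency

We show by induction on $n$ that every admissible instance has a solution. Fix a strictly increasing $c$ with $a<c<b$. For example, take $c_j=(a_j+b_j)/2+j\varepsilon$ with $\varepsilon>0$ small. Define
$$\mathcal T^+=\{t\in[0,1]:M^t(z)>a\text{ for some }z\},\qquad\mathcal T^-=\{t\in[0,1]:M^t(z)<b\text{ for some }z\}.$$
By (F1), both sets are open in $[0,1]$. By (9), $1\in\mathcal T^+$ and $0\in\mathcal T^-$. Since $[0,1]$ is connected, some $t$ lies in both sets or some $t$ lies in neither. When $n=1$, the score is $\tau x_1$ for every $t$, so the first case applies and starts the induction.

**Case 1: some $t$ lies in both sets.** By Lemma A.4 there are sorted vectors $\overline z$ and $\underline z$ with $M^t(\overline z)>a$ and $M^t(\underline z)<b$. Add a constant to $\overline z$ so that $\underline z\le\overline z$, and take $z$ from Lemma A.5.

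If $z_j<\overline z_j$, then $M_j^t(z)\ge c_j>a_j$. If $z_j=\overline z_j$, then $z\le\overline z$ gives $M_j^t(z)\ge M_j^t(\overline z)>a_j$.

Likewise, if $z_j>\underline z_j$, then $M_j^t(z)\le c_j<b_j$. If $z_j=\underline z_j$, then $z\ge\underline z$ gives $M_j^t(z)\le M^t_j(\underline z)<b_j$.

So $a<M^t(z)<b$, and Lemma A.3 gives a solution.

**Case 2: some $t$ lies in neither set.** Here $n\ge2$. Choose $D>0$ so large that
$$X\,\Phi_t(-D)<\min_j(c_j-a_j),\qquad X\,\big(1-\Phi_t(D)\big)<\min_j(b_j-c_j).$$
Put $L=(n-1)D$, and apply Lemma A.5 to the box $[0,L]^n$.

If $z_n<L$, then $M^t(z)\ge c>a$, which contradicts $t\notin\mathcal T^+$. If $z_1>0$, then $M^t(z)\le c<b$, which contradicts $t\notin\mathcal T^-$. Hence $z_1=0$ and $z_n=L$, so $z_{i+1}-z_i\ge D$ for some $i$.

Write $X_i=x_1+\dots+x_i$, and take $\alpha$ and $\beta$ from (9). We split the groups after $i$ and check that both blocks are admissible.

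*The lower block* consists of groups $j\le i$ with their original intervals. For these groups $z_j<L$, so (F3) and (10) give
$$\sum_{l\le i}x_l\Phi_1(\kappa z_j-\kappa z_l)\ge\sum_{l\le i}x_l\Phi_t(z_j-z_l)\ge c_j-X\Phi_t(-D)>a_j.$$
Dropping nonnegative terms gives
$$\sum_{l\le i}x_l\Phi_0(\beta_j-\beta_l)\le M_j^0(\beta)<b_j.$$

*The upper block* consists of groups $j>i$ with endpoints $a_j-X_i$ and $b_j-X_i$. For these groups $z_j>0$, so (F3) and (10) give
$$\sum_{l>i}x_l\Phi_0(\kappa'z_j-\kappa'z_l)\le\sum_{l>i}x_l\Phi_t(z_j-z_l)\le c_j-X_i\Phi_t(D)<b_j-X_i.$$
Since $\Phi_1\le1$, we also have
$$\sum_{l>i}x_l\Phi_1(\alpha_j-\alpha_l)\ge M_j^1(\alpha)-X_i>a_j-X_i.$$

Both blocks are admissible and have fewer than $n$ groups, so both have solutions. Keep the lower solution on $[0,X_i]$, and translate the upper solution to $[X_i,X]$. Together they satisfy (7).

It remains to check the order across blocks. Let $j\le i<l$ and $B<B'$. The distributions have no atoms, so $P_j(B')>0$ requires $B'$ to contain a point below $X_i$. In that case $P_l(B)=0$. The right side of (1) is therefore always zero, and $P_j\preceq P_l$.

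This completes the induction, and with it the proofs of Propositions A.1 and 1. ∎

## Appendix A.3. Proof of Proposition 2

*Necessity.* Suppose a monotone signal gives $m(S)$ the distribution $G$. Writing $S$ as a nondecreasing function of a uniform variable, we may assume that $S$ itself is uniform on $(0,1)$. Since $m$ is nondecreasing, $m=q$ almost everywhere.

Fix $n$, and let $P_j$ be the average of $P_s$ over $s\in\big(\frac{j-1}n,\frac jn\big)$. For almost every such $s$, the endpoints in (4) satisfy $a_j<m(s)<b_j$. Lemma A.1 then gives $F_s(a_j)<\tau<F_s(b_j)$. So $P_1,\dots,P_n$ solve the $n$-th discretization, and by Proposition A.1 it passes both tests.

*Sufficiency.* By Proposition A.1, the $n$-th discretization has a solution $P^n_1,\dots,P^n_n$. For $s\in(0,1)$, let $Q^n_s=P^n_{\lceil ns\rceil}$.

For each rational $u$, the function $s\mapsto Q_s^n((-\infty,u])$ is bounded and nonincreasing. Helly's selection theorem and a diagonal argument give a subsequence along which these functions converge for every $s$ and every rational $u$. Along this subsequence, each $Q^n_s$ converges weakly to a distribution $P_s$ on $[0,1]$. We check that these limits form the required signal, with $S$ uniform on $(0,1)$.

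First, $\int_0^1Q_s^n\,ds$ is the uniform distribution for every $n$. By dominated convergence against continuous test functions, so is $\int_0^1P_s\,ds$.

Second, let $s<s'$. Inequality (1) passes to the limit for intervals whose endpoints are not atoms of $P_s$ or $P_{s'}$. The indicators of any two ordered intervals are pointwise limits of indicators of ordered intervals of this kind. Hence $P_s\preceq P_{s'}$.

Third, let $s$ be a continuity point of $q$. The $\tau$-quantiles of $Q^n_s$ lie between $a_{\lceil ns\rceil}$ and $b_{\lceil ns\rceil}$, and both endpoints converge to $q(s)$. So $q(s)$ is a $\tau$-quantile of $P_s$. Thus $m(S)=q(S)$ almost surely, and $q(S)$ has distribution $G$. ∎

## Appendix A.4. Proof of Proposition 3

**Lemma A.6.** *For every probability vector $x$ and every positive vector $w$,*
$$R\equiv\sum_{j,l}x_jx_l\min\Big\{1,\ \frac{w_l}{2w_j}\Big\}\le\frac47.$$

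*Proof.* Write $w_j=2^{-z_j}$. Symmetrizing in $j$ and $l$ gives
$$R=\frac12+\frac12\sum_{j,l}x_jx_l\,\gamma(z_j-z_l),\qquad
\gamma(d)=\begin{cases}\tfrac12(2^d+2^{-d})-1,&|d|\le1,\\[2pt] 2^{-|d|-1},&|d|\ge1.\end{cases}$$
The function $\gamma$ is continuous, and it is convex between any two consecutive integers.

*Step 1: reduction to integer locations.* Group the $z_j$ into classes by their value modulo one. If there are several classes, add $\varepsilon$ to every member of one class. Let $\varepsilon$ range between the nearest negative value and the nearest positive value at which this class meets another class modulo one.

Over this range, each difference that changes stays between two consecutive integers. So $R$ is convex in $\varepsilon$, and moving to one of the endpoints does not lower it. That move reduces the number of classes. After repeating the step and translating, we may assume that all $z_j$ are integers.

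Let $p_i$ be the total mass at the integer $i$. Then
$$R=\frac{1+Q(p)}2,\qquad Q(p)=\sum_{i<l}p_ip_l\,2^{-(l-i)}.$$
Closing a gap in the support of $p$ strictly raises $Q$. It therefore suffices to show that $Q\le1/7$ for probability vectors on $\{1,\dots,n\}$.

*Step 2: the maximum over integer locations.* Take a maximizer $p$. Its support has no gaps, so we may label it $\{1,\dots,r\}$. If $r\le2$, then $Q\le1/8$. Suppose $r\ge3$. The first-order conditions give a constant $\lambda$ such that
$$\sum_{l\ne i}p_l\,2^{-|i-l|}=\lambda\qquad\text{for }i=1,\dots,r.$$
Multiplying by $p_i$ and summing gives $\lambda=2Q$.

For every integer $i$, define $W_i=\sum_lp_l2^{-|i-l|}$. A term-by-term check gives
$$5W_i-2W_{i-1}-2W_{i+1}=3p_i.$$
On the support, $W_i=\lambda+p_i$. Just outside it, $W_0=W_1/2$ and $W_{r+1}=W_r/2$. Substituting these values yields
$$p_2=\lambda+\frac{p_1}2,\qquad p_{r-1}=\lambda+\frac{p_r}2,\qquad p_{i+1}=p_i-p_{i-1}+\frac\lambda2\quad(1<i<r).$$
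As far as the support extends, the recursion gives
$$p_3=\frac{3\lambda-p_1}2,\qquad p_4=\lambda-p_1,\qquad p_5=-\frac{p_1}2.$$
The last value is negative, so $r\le4$.

If $r=4$, then $p_1+p_2+p_3+p_4=7\lambda/2$. If $r=3$, the two boundary equations give $p_3=p_1$. Then $p_1=\lambda$, and again the masses sum to $7\lambda/2$.

In both cases $\lambda=2/7$ and $Q=1/7$. Hence $R\le4/7$. ∎

Now take any instance with $X=1$ that passes the upper test for $\tau=1/2$. Multiply row $j$ of (2) by $x_j/w_j$ and sum over $j$. Lemma A.6 gives
$$\sum_jx_ja_j<R\le\frac47.$$
By Proposition 1, this applies to rationalizable survey data. By Proposition 2, it applies to every discretization of the distribution of $m(S)$. For those discretizations,
$$\sum_jx_ja_j\longrightarrow\int_0^1q(s)\,ds=\mathbb E[m(S)]\qquad\text{as }n\to\infty.$$
Hence $\mathbb E[m(S)]\le4/7$.

In Table 1, the three rank columns sum to $4/7$, $2/7$ and $1/7$, so rank is uniform. Every $2\times2$ minor of the joint probabilities is nonnegative, so the signal is monotone. The average median is
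$$\frac27\cdot\frac27+\frac37\cdot\frac47+\frac27\cdot\frac67=\frac47.$$
Replacing $U$ by $1-U$ and $S$ by $-S$ gives the lower bounds and shows that $3/7$ is attained. ∎

## Appendix A.5. Proof of Proposition 4

*Part 1.* By Lemma A.4, we may assume that $h_j=1/w_j$ is nondecreasing. Define
$$H(h)=\sum_lx_l\min\Big\{1,\ \frac h{2h_l}\Big\},\qquad r_j=H(h_j).$$
The upper test says that $r_j>a_j$. The function $H$ is concave with $H(0)=0$, so $h_j/h_l\le r_j/r_l$ for $l\ge j$. Therefore
$$r_j\le\sum_{l<j}x_l+\sum_{l\ge j}x_l\frac{r_j}{2r_l}.$$
For $j\ge2$, divide by $r_j$ and use $r_l>a_l>0$ for $l\ge j$ to obtain
$$1<\frac1{a_j}\sum_{l<j}x_l+\sum_{l\ge j}\frac{x_l}{2a_l}.$$
This rearranges to $\sum_{l\ge j}x_l(2-a_j/a_l)<2(1-a_j)$, which is (5) when $a_l=(l-1)/k$. The mirror image follows by reflection.

*Part 2.* For $j=4,3,2$, the left sides of (5) are $0.45$, $0.96$ and $1.39$, and the right sides are $0.5$, $1$ and $1.5$. For the reversed data the left sides are $0.09$, $0.22$ and $0.66$. So all the linear inequalities hold.

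Now consider any quartile data with $x_3,x_4>0$ that pass the upper test, and put $\rho=w_4/w_3$. Divide the rows for quartiles 3 and 4 by $w_3$ and $w_4$, respectively. The two lowest quartiles contribute at most $1-x_3-x_4$ to each row, so
$$1-x_3-x_4+\frac{x_3}2+\frac{x_4\rho}2>\frac12,\qquad 1-x_3-x_4+\frac{x_3}{2\rho}+\frac{x_4}2>\frac34.$$
Equivalently,
$$x_4\rho>x_3+2x_4-1,\qquad\frac{2x_3}\rho>4x_3+2x_4-1. \tag{11}$$
When both right sides are positive, some $\rho>0$ satisfies (11) if and only if
$$(x_3+2x_4-1)(4x_3+2x_4-1)<2x_3x_4,$$
and expanding shows that this is (6).

For the data in Part 2, the right sides of (11) are $0.26$ and $1.34$. Condition (6) fails because $0.62^2=0.3844>0.36$. The data are therefore not rationalizable.

*Part 3.* At $(0.20,0,0.36,0.44)$, the right sides of (11) are $0.24$ and $1.32$. They remain positive nearby, so (6) is necessary.

Conversely, suppose nearby data with $x_2=0$ satisfy (6), and choose $\rho$ satisfying (11). At the base point, both bounds on $\rho$ in (11) equal $6/11$. So $\rho\in(1/2,2)$ for sufficiently close data. Take $w_3=1$, $w_4=\rho$ and $w_1=4$. The rows of (2) for quartiles 3 and 4 are then exactly (11). The row for quartile 1 holds because $a_1=0$.

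For the lower test, let $v_3/v_1$ and $v_4/v_3$ tend to infinity. The left sides of (3), each divided by $v_j$, converge to
$$\frac{x_1}2+x_3+x_4,\qquad\frac{x_3}2+x_4,\qquad\frac{x_4}2.$$
These limits are close to $0.90$, $0.62$ and $0.22$, which exceed the required values $0.75$, $0.25$ and $0$. Both tests hold, and Proposition 1 shows that the data are rationalizable. ∎
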